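\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,cite}
\usepackage{enumitem}

\newcommand{\qed}{\hfill $\Box $}
\newcommand{\pf}{\noindent {\bf Proof.} }
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obser}[theorem]{Observation}
\newtheorem{cla}{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Minimum Degree Threshold for Spanning Trees in Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a $k$-uniform hypergraph $H$, write $\delta_d(H)$ for its minimum $d$-degree, and let $\theta(k,d)=\max\{1/2,\,1-(1-1/k)^{k-d}\}$. We prove that for all $k\geq 3$, $1\leq d\leq k-1$ and $\gamma>0$ there is $c>0$ with the following property. If $H$ has $n$ vertices, $n$ is large and $\delta_d(H)\geq(\theta(k,d)+\gamma)\binom{n-d}{k-d}$, then $H$ contains every $n$-vertex hypertree of maximum degree at most $n^c$ whose edges are attached along at most $d$ vertices. The constant $\theta(k,d)$ is best possible. This proves a conjecture of Pehova and Petrova on spanning loose trees, previously known for $d\geq k-2$, and extends the codegree theorem of Pavez-Sign\'e, Sanhueza-Matamala and Stein. For hypertrees whose edges are attached along fewer than $d$ vertices, we also give a degree condition under which no bound on the maximum degree is needed.
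\end{abstract}

\section{Introduction}

A {\it $k$-graph} $H$ has a vertex set $V(H)$ and a set $E(H)$ of $k$-element subsets of $V(H)$, called edges. The {\it degree} $d_H(S)$ of a set $S$ counts the edges that contain $S$. We write $\delta_d(H)$ for the least degree of a $d$-set and $\Delta(H)$ for the largest degree of a vertex. A {\it matching} is a family of disjoint edges; it is {\it perfect} when it covers $V(H)$. An {\it embedding} of $T$ in $H$ is an injection $V(T)\to V(H)$ that sends edges to edges.

Let $1\leq \ell\leq k-1$. A $k$-graph $T$ without isolated vertices is an {\it $\ell$-tree} if it comes with an ordering $e_1,\ldots,e_m$ of its edges such that for every $i\geq2$ the set
\[
\sigma_i:=e_i\cap(e_1\cup\cdots\cup e_{i-1})
\]
satisfies $1\leq|\sigma_i|\leq \ell$ and lies in a specified earlier edge, the {\it parent} of $e_i$. We call $e_1$ the {\it first edge} of $T$. Note that we allow $|\sigma_i|<\ell$. The $1$-trees are known as {\it loose trees}, and $T$ is a {\it tight tree} if $|\sigma_i|=k-1$ for all $i\geq 2$.

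Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS95} proved that a large $n$-vertex graph of minimum degree at least $(1/2+\gamma)n$ contains every $n$-vertex tree of bounded degree. They later allowed maximum degree up to a small multiple of $n/\log n$ \cite{KSS01}. So in graphs, spanning trees appear at asymptotically the same minimum degree as perfect matchings.

For $1\leq d\leq k-1$, put
\[
\theta(k,d):=\max\left\{\frac12,\ 1-\left(1-\frac1k\right)^{k-d}\right\}.
\]
When $k$ divides $n$, there are $n$-vertex $k$-graphs with $\delta_d\geq(\theta(k,d)-o(1))\binom{n-d}{k-d}$ and no perfect matching. One may take all $k$-sets that have even intersection with a fixed set of odd size $n/2+O(1)$, or all $k$-sets that meet a fixed set of size $n/k-1$. It was conjectured in \cite{HPS09,KO09} that $\theta(k,d)$ is the asymptotic threshold for perfect matchings. This now follows from the recent proofs of Feige's conjecture; see Milojevi\'c and Sudakov \cite{MS26}.

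The same examples exclude some loose trees. Start with one red edge, and repeat the following step: attach a blue edge at a vertex of degree one, and attach a red edge at each of its $k-1$ new vertices. The result is a loose tree of maximum degree two whose red edges form a perfect matching. Pehova and Petrova conjectured that spanning loose trees of bounded degree have the same threshold as perfect matchings. With the value of that threshold inserted, their conjecture reads as follows.

\begin{conjecture}[Pehova and Petrova, \cite{PP24}]\label{conj}
Let $k\geq3$, $1\leq d\leq k-1$, $\Delta\geq 2$ and $\gamma>0$, and let $n$ be sufficiently large. Every $n$-vertex $k$-graph $H$ with $\delta_d(H)\geq(\theta(k,d)+\gamma)\binom{n-d}{k-d}$ contains every $n$-vertex loose tree of maximum degree at most $\Delta$.
\end{conjecture}

Pavez-Sign\'e, Sanhueza-Matamala and Stein \cite{PSS24} showed that $\delta_{k-1}(H)\geq(1/2+\gamma)n$ forces every spanning tight tree of bounded degree, which gives the case $d=k-1$. Pehova and Petrova \cite{PP24} settled the case $k=3$, $d=1$, where the threshold is $5/9$. Chen and Lo \cite{CL25} settled the case $d=k-2$ for $k\geq4$. As far as we know, the conjecture has remained open for $1\leq d\leq k-3$.

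We prove Conjecture \ref{conj} for all $k$ and $d$. Our theorem applies to all $d$-trees, and it allows polynomially large degrees.

\begin{theorem}\label{main}
Let $k\geq3$, $1\leq d\leq k-1$ and $\gamma>0$. There exist $c>0$ and $n_0$ such that the following holds for $n\geq n_0$. Let $H$ be an $n$-vertex $k$-graph with
\[
\delta_d(H)\geq(\theta(k,d)+\gamma)\binom{n-d}{k-d},
\]
and let $T$ be an $n$-vertex $d$-tree with $\Delta(T)\leq n^c$. Then every bijection from the first edge of $T$ onto an edge of $H$ extends to an embedding of $T$ in $H$.
\end{theorem}

For $d=k-1$ this extends the theorem of \cite{PSS24} from bounded to polynomial degree. Some bound on $\Delta(T)$ is necessary. Fix a large integer $q$, and let $H$ consist of the $k$-subsets of $\{1,\ldots,n\}$ that have no $(d+1)$-subset with sum divisible by $q$. Then $\delta_d(H)\geq(1-O(1/q))\binom{n-d}{k-d}$, but no $d$-set is the core of a spanning sunflower. For $\ell$-trees with $\ell<d$, the bound on $\Delta(T)$ can be removed at the cost of a possibly larger constant.

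\begin{theorem}\label{main2}
Let $1\leq \ell<d\leq k-1$ and $\gamma>0$. There exists $n_0$ such that the following holds for $n\geq n_0$. Let $H$ be an $n$-vertex $k$-graph with
\[
\delta_d(H)\geq(\theta(k-\ell,d-\ell)+\gamma)\binom{n-d}{k-d},
\]
and let $T$ be any $n$-vertex $\ell$-tree. Then every bijection from the first edge of $T$ onto an edge of $H$ extends to an embedding of $T$ in $H$.
\end{theorem}

For example, $\delta_d(H)\geq(1/2+\gamma)\binom{n-d}{k-d}$ forces all spanning loose trees when $d\geq(k+1)/2$, and all spanning $(k-2)$-trees when $d=k-1$.

The constant in Theorem \ref{main} is best possible by the examples above, and so is the term $1/2$ in Theorem \ref{main2}. The other term in Theorem \ref{main2} is necessary for the statement as given, with a prescribed first edge. Indeed, let $T$ be a spanning sunflower with a core of size $\ell$, let $H$ consist of the $k$-sets that meet a set $W$ of size $(n-\ell)/(k-\ell)-1$, and send the core outside $W$. We make no claim that the bound $n^c$ is optimal, and we do not treat $\ell$-trees with $\ell>d$.

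The two theorems are proved together. Fix $k$ and $d$. For an $N$-vertex $k$-graph $G$, call $(G,T)$ a {\it $(\gamma,c)$-pair} if one of the following holds.
\begin{enumerate}[itemsep=0pt,label=(\Alph*)]
\item $\delta_d(G)\geq(\theta(k,d)+\gamma)\binom{N-d}{k-d}$, and $T$ is a $d$-tree with $\Delta(T)\leq N^c$.
\item $\delta_d(G)\geq(\theta(k-\ell,d-\ell)+\gamma)\binom{N-d}{k-d}$, and $T$ is an $\ell$-tree, for some $\ell<d$.
\end{enumerate}
A {\it subtree} of $T$ is formed by a set of edges that contains $e_1$ and is closed under taking parents. Let $\phi$ be an embedding of a subtree $T'$ in $G$, and let $w\in V(G)$. A vertex $u$ of $T'$ is {\it $w$-replaceable} if $\phi(e\setminus\{u\})\cup\{w\}\in E(G)$ for every edge $e$ of $T'$ that contains $u$. Most of the work goes into the next lemma, which embeds almost all of $T$ and provides many replaceable vertices.

\begin{lemma}\label{almost}
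Given $k,d$ and $\gamma>0$, there exist $\eta,c>0$ such that the following holds for large $n$. Let $(H,T)$ be a $(\gamma,c)$-pair with $|V(H)|=|V(T)|=n$, and let $\psi$ be a bijection from $e_1$ onto an edge of $H$. Let $\mathcal X$ be a family of at most $n^k$ subsets of $V(H)$, each of size at least $2^{-k-1}n$. Then there are a subtree $T'$, an embedding $\phi$ of $T'$ in $H$ extending $\psi$, and a set $F\subseteq V(T')\setminus e_1$ such that
\begin{enumerate}[itemsep=0pt,label=$($\roman*$)$]
\item $|V(T')|\geq(1-\eta)n$;
\item every edge of $T$ that meets $F$ belongs to $T'$ and has only one vertex in $F$;
\item for all $X\in\mathcal X$ and $w\in V(H)\setminus\phi(V(T'))$, at least $2\eta n$ vertices $u\in F$ are $w$-replaceable and satisfy $\phi(u)\in X$.
\end{enumerate}
\end{lemma}

Our starting point is the method of Guo, Lu and Jiang \cite{GLJ20} for matchings, which builds on \cite{AFHRRS12,KOT14}. They order the vertices by their weights in a solution of the dual linear program, find a large matching in the link of the lightest vertex, and deduce that a perfect fractional matching exists. They then round it at random. In Section 2, we run the dual argument with a linear number of light vertices and with many matchings in each link. This gives a perfect fractional matching in which all edges have comparable weights.

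In Section 3, such a matching guides a random embedding of a small piece of $T$. The piece uses the free vertices almost uniformly, so the remaining vertices inherit the degree condition and we can repeat. Random walks guided by fractional matchings were used for Hamilton cycles by Cuckler and Kahn \cite{CK09} and by Glock, Gould, Joos, K\"uhn and Osthus \cite{GGJKO21}. Joos and Schrodt \cite{JS24} embedded oriented trees in digraphs piece by piece in this way. In Section 4, we finish the embedding by exchanging vertices. This form of absorption appears in \cite{BHKMPP19}, and it was also used in \cite{PSS24,PP24}. We do not use any regularity lemma.

Some further notation is needed. We write $[k]=\{1,\ldots,k\}$ and $a^\pm=\max\{\pm a,0\}$. For a function $y$ on the vertices, $y(S)=\sum_{v\in S}y(v)$ and $\|y\|=\sum_v|y(v)|$. The {\it link} of $S$ in $H$ is the $(k-|S|)$-graph on $V(H)\setminus S$ whose edges are the sets $f$ with $S\cup f\in E(H)$. The subgraph induced by $U$ is denoted by $H[U]$.

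\section{Fractional Matching}

Call $x:E(H)\to[1,C]$ a {\it $C$-balanced weighting} of $H$ if $\sum_{e\ni v}x(e)$ is the same for all vertices $v$. After scaling, $x$ is a perfect fractional matching in which any two edge weights differ by a factor of at most $C$.

To find such a weighting, we use the Erd\H{o}s Matching Conjecture \cite{Er65} for large matchings. The following statement is trivial for $j=1$ and is due to Erd\H{o}s and Gallai \cite{EG59} for $j=2$. We need only its asymptotic form.

\begin{theorem}[Chi, Sun and Wang, \cite{CSW26}]\label{emc}
For every $j\geq1$ there is $m_0$ such that the following holds for $m\geq m_0$ and $N\geq jm$. An $N$-vertex $j$-graph with no matching of size $m$ has at most
\[
\max\left\{\binom{jm-1}{j},\ \binom Nj-\binom{N-m+1}{j}\right\}
\]
edges.
\end{theorem}

\begin{lemma}\label{balanced}
Let $k\geq2$, $1\leq d\leq k-1$ and $\gamma>0$. There is $C$ such that for large $n$, every $n$-vertex $k$-graph $H$ with $\delta_d(H)\geq(\theta(k,d)+\gamma)\binom{n-d}{k-d}$ has a $C$-balanced weighting.
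\end{lemma}

\pf Write $V=V(H)$, $\theta=\theta(k,d)$ and $j=k-d$. The main step is the following estimate.

\begin{cla}\label{negative}
There is $c_0=c_0(k,d,\gamma)>0$ such that every $y:V\to\mathbb R$ with $y(V)=0$ satisfies $\sum_{e\in E(H)}y(e)^-\geq c_0n^{k-1}\|y\|$.
\end{cla}

\pf Let $\varepsilon>0$ be small in terms of $k$ and $\gamma$. Let $B$ consist of the $\lceil\varepsilon n\rceil$ vertices of least weight, and let $\beta=y(B)/|B|$. We first check that
\begin{equation}\label{beta}
\beta\leq-\frac{\|y\|}{2n}.
\end{equation}
The positive weights sum to $\|y\|/2$, and the negative weights sum to $-\|y\|/2$. If all weights in $B$ are negative, then $\beta$ is at most the average negative weight, and (\ref{beta}) follows. Otherwise all weights outside $B$ are nonnegative. Since $V\setminus B$ contains the heavier half of the vertices, we then have $-y(B)=y(V\setminus B)\geq\|y\|/4$. As $|B|\leq n/2$, this gives (\ref{beta}) again.

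Put $N=n-|B|$ and $m=\lceil(1/k+\varepsilon)n\rceil$. Then $N\geq jm$ and $m/N=1/k+O(\varepsilon)$. Note that $(j/k)^j\leq(j/(j+1))^j\leq1/2$. So both terms in Theorem \ref{emc} are less than $(\theta+\gamma/4)\binom Nj$.

For a $d$-set $S\subseteq B$, the link of $S$ has at least $(\theta+\gamma/2)\binom Nj$ edges inside $V\setminus B$. By applying Theorem \ref{emc} repeatedly, we find among these edges
\[
t:=\left\lceil\frac{\gamma}{4m}\binom Nj\right\rceil=\Omega(n^{j-1})
\]
edge-disjoint matchings of size $m$. Let $M$ be one of them. Every vertex outside $B$ has weight at least $\beta$, and $V\setminus V(M)$ contains $B$. Hence $y(V\setminus V(M))\geq(n-jm)\beta$, and
\[
\sum_{f\in M}y(S\cup f)=m\,y(S)-y(V\setminus V(M))\leq m\,y(S)-(n-jm)\beta.
\]
Now sum over all $S$ and all $t$ matchings chosen for $S$. The edges $S\cup f$ that occur are distinct, and the average of $y(S)$ is $d\beta$. Therefore
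\[
\sum_{e\in E(H)}y(e)^-\geq-t\binom{|B|}{d}(km-n)\beta\geq t\binom{|B|}{d}\frac{k\varepsilon}{2}\|y\|,
\]
by (\ref{beta}). The claim follows. \qed

\medskip
Let $C=\max\{1,1/c_0\}$. The vectors $(\sum_{e\ni v}x(e))_{v\in V}$ with $x\in[1,C]^{E(H)}$ form a compact convex set. Suppose that this set contains no constant vector. Separating it from the line of constant vectors, we obtain $y$ with $y(V)=0$ such that $\sum_ex(e)y(e)>0$ for all $x\in[1,C]^{E(H)}$. Take $x(e)=C$ when $y(e)<0$, and $x(e)=1$ otherwise. Then
\[
C\sum_{e}y(e)^-<\sum_{e}y(e)^+\leq n^{k-1}\|y\|,
\]
which contradicts Claim \ref{negative}. \qed

\section{Almost Spanning Tree}

Let $T$ be an $\ell$-tree. The parent relation makes $E(T)$ a rooted tree with root $e_1$. If $u\in e_i$ and $e_i$ is not the earliest edge containing $u$, then $u$ lies in the parent of $e_i$. So the edges containing $u$ form a connected part of this rooted tree, with the earliest one on top. In particular, $\sigma_i$ is the intersection of $e_i$ with its parent, and the edges may be listed in any order in which parents precede children. The vertices of $e_i\setminus\sigma_i$ are called the {\it new} vertices of $e_i$.

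An {\it extension} of a set $A$ in a $k$-graph $G$ is an ordered $(k-|A|)$-tuple whose entries, together with $A$, form an edge.

\begin{obser}\label{common}
Let $N$ be large, and let $G$ be an $N$-vertex $k$-graph with $\delta_d(G)\geq(1/2+\gamma)\binom{N-d}{k-d}$. Let $A$ and $A'$ be sets of the same size $k-t$, where $1\leq k-t\leq d$.
\begin{enumerate}[itemsep=0pt,label=$($\roman*$)$]
\item The sets $A$ and $A'$ have at least $\gamma N^t$ common extensions.
\item Give the extensions of $A$ weights in $[1,C]$, and choose one with probability proportional to its weight. Then each extension has probability between $1/(CN^t)$ and $2C/N^t$.
\end{enumerate}
\end{obser}

\pf Summing over the $d$-sets that contain $A$ gives $d_G(A)\geq(1/2+\gamma)\binom{N-|A|}{t}$. So $A$ has between $(1/2+\gamma/2)N^t$ and $N^t$ extensions, and the same holds for $A'$. Both statements follow. \qed

\medskip
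Let $G$ be as in Observation \ref{common}, and let $x$ be a $C$-balanced weighting of $G$. Let $\Omega\subseteq V(G)^k$ be the set of ordered edges, and let $\pi$ be the probability distribution on $\Omega$ proportional to $x$. Under $\pi$, every coordinate is uniform on $V(G)$. For $S\subseteq[k]$ and $f:\Omega\to\mathbb R$, let $P_Sf(\omega)$ be the $\pi$-expectation of $f$ given that the coordinates in $S$ agree with those of $\omega$. Thus $P_S$ keeps the coordinates in $S$ and resamples the others. Define
\[
\osc_J(f)=\max\{|f(\omega)-f(\omega')|:\ \omega,\omega'\in\Omega\text{ agree on }J\},\qquad \osc(f)=\osc_\emptyset(f).
\]
The operator $P_S$ preserves the $\pi$-mean and does not increase $\osc$. The next lemma is uniform in the number of operators, and this is what allows vertices of large degree in $T$.

\begin{lemma}\label{mixing}
Put $\xi=\gamma/C$. Let $S_1,\ldots,S_q\subseteq[k]$ be nonempty sets of size at most $d$ with $S_1\cap\cdots\cap S_q=\emptyset$. Then $\osc(P_{S_1}\cdots P_{S_q}f)\leq(1-\xi^d)\osc(f)$ for every $f$.
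\end{lemma}

\pf We may assume that $\osc(f)=1$. Let $f_i=P_{S_i}\cdots P_{S_q}f$ and $J_i=S_i\cap\cdots\cap S_q$. We show by downward induction on $i$ that
\begin{equation}\label{osc}
\osc_{J_i}(f_i)\leq1-\xi^{|S_q|-|J_i|}.
\end{equation}
For $i=q$ both sides are zero. Let $i<q$. If $J_{i+1}\subseteq S_i$, then $J_i=J_{i+1}$, and $P_{S_i}$ only averages over tuples that agree on $J_i$. So (\ref{osc}) is inherited from $i+1$.

Otherwise $|J_i|<|J_{i+1}|$. Let $\omega$ and $\omega'$ agree on $J_i$, and resample the coordinates outside $S_i$ in both. By Observation \ref{common}, the two resamplings can be coupled so that the results agree outside $S_i$ with probability at least $\xi$. In that event they agree on $J_{i+1}$. Hence
\[
|f_i(\omega)-f_i(\omega')|\leq\xi\osc_{J_{i+1}}(f_{i+1})+1-\xi\leq1-\xi^{1+|S_q|-|J_{i+1}|},
\]
and (\ref{osc}) follows. The case $i=1$ proves the lemma. \qed

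\medskip
We now embed one small tree at random. It is important that the constant $\kappa$ below does not depend on $\varepsilon$.

\begin{lemma}\label{piece}
Given $k,d$ and $\gamma>0$, there is $\kappa\in(0,1)$ such that for every $\varepsilon>0$ there is $c>0$ for which the following holds when $N$ is large. Let $(G,T)$ be a $(\gamma,c)$-pair with $|V(G)|=N$, and suppose that $Z:=V(T)\setminus e_1$ satisfies $N^{1/4}\leq|Z|\leq N^{2/5}$. Let $\psi$ be a bijection from $e_1$ onto an edge of $G$. Then there are a set $F\subseteq Z$, with no two of its vertices in a common edge, and a random embedding $\phi$ of $T$ in $G$ extending $\psi$, such that
\begin{enumerate}[itemsep=0pt,label=$($\alph*$)$]
\item for every $g:V(G)\to[0,1]$ with average $\bar g$, we have $\mathbb E\sum_{u\in Z}g(\phi(u))\leq(\bar g+\varepsilon)|Z|$;
\item for every $X\subseteq V(G)$ with $|X|\geq2^{-k-2}N$ and every $w\in V(G)\setminus\psi(e_1)$, the expected number of $w$-replaceable vertices $u\in F$ with $\phi(u)\in X$ is at least $\kappa|Z|$.
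\end{enumerate}
\end{lemma}

\pf Let $C$ be large enough for Lemma \ref{balanced} with each of the parameter sets $(k-a,d-a,\gamma)$, $0\leq a<d$. Put
\[
\xi=\gamma/C,\qquad p=2^{-k-3}\xi,\qquad \kappa=p\,\xi^{2k}/(6k^2).
\]
Choose an integer $R$ with $(1-\xi^d)^R\leq\min\{\varepsilon/2,p\}$, and let $c=1/(9R)$.

We first construct a random map $\phi$ that extends $\psi$ and sends every edge onto an edge, but which need not be injective. Treat $e_2,e_3,\ldots$ in order. Send the new vertices of $e_i$ to a random extension of $\phi(\sigma_i)$, chosen with probability proportional to the following weights.
\begin{itemize}[itemsep=0pt]
\item In case (A), fix a $C$-balanced weighting $x$ of $G$. An extension has the weight of the edge of $G$ that it completes.
\item In case (B), let $a=|\sigma_i|\leq\ell$. The link of $\phi(\sigma_i)$ is a $(k-a)$-graph of minimum $(d-a)$-degree at least $\delta_d(G)$. As $\theta(k-a,d-a)\leq\theta(k-\ell,d-\ell)$, Lemma \ref{balanced} gives a $C$-balanced weighting of this link. An extension has the weight of its underlying set.
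\end{itemize}
By Observation \ref{common}(ii), given the earlier choices, a new vertex takes any particular value with probability at most $2C/N$. So $\phi$ is injective with probability at least $1-2C|V(T)|^2/N=1-o(1)$.

\begin{cla}\label{typical}
There is a set $Z'\subseteq Z$ with $|Z'|=(1-o(1))|Z|$ such that the following holds for all $g,X,w$ as in the lemma. If $u\in Z'$ and $e$ is the earliest edge containing $u$, then $\mathbb E\,g(\phi(u))\leq\bar g+\varepsilon/2$, and
\begin{equation}\label{first}
\mathbb P\big[\phi(u)\in X\text{ and }\phi(e\setminus\{u\})\cup\{w\}\in E(G)\big]\geq p.
\end{equation}
\end{cla}

\pf In case (B), take $Z'=Z$, and write $e=e_i$ and $t=k-|\sigma_i|$. Given $\phi(\sigma_i)$, the vertex $\phi(u)$ is uniform on $V(G)\setminus\phi(\sigma_i)$. This gives the first assertion. With probability $1-o(1)$ we have $w\notin\phi(\sigma_i)$. In that event, for each $v\in X\setminus\phi(\sigma_i)$, the sets $\phi(\sigma_i)\cup\{v\}$ and $\phi(\sigma_i)\cup\{w\}$ have the same size, which is at most $d$. So they have at least $\gamma N^{t-1}$ common extensions. The probability in (\ref{first}) is therefore at least
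\[
(1-o(1))(|X|-k)\frac{\gamma N^{t-1}}{CN^t}\geq p.
\]

Now consider case (A). Colour $V(T)$ greedily with $[k]$ so that every edge has all $k$ colours. The image of an edge, listed by colour, is then an element of $\Omega$. Define the distance between edges of $T$ in the graph where two edges are adjacent if they intersect. Let $Z'$ consist of the vertices whose earliest edge has distance at least $2R$ from $e_1$. Then
\[
|Z\setminus Z'|\leq k(kN^c)^{2R}=O(N^{2/9})=o(|Z|).
\]

Let $u\in Z'$, and let $e_1=h_0,h_1,\ldots,h_q=e$ be the path from $e_1$ to $e$ in the rooted tree of edges. Let $S_a$ be the set of colours on $h_{a-1}\cap h_a$. By the definition of $\phi$, for every $f:\Omega\to[0,1]$,
\[
\mathbb E\,f(\phi(e))=(P_{S_1}\cdots P_{S_q}f)(\psi(e_1)).
\]
Starting from the left, cut $S_1,\ldots,S_q$ into minimal blocks with empty intersection, possibly followed by one incomplete block. If $S_a,\ldots,S_b$ have a common colour, then $h_{a-1}$ and $h_b$ have a common vertex. So the edges at the two ends of a complete block are at distance at most two, and those at the ends of the incomplete block are at distance at most one. Hence there are at least $R$ complete blocks. By Lemma \ref{mixing},
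\[
\big|\mathbb E\,f(\phi(e))-\mathbb E_\pi f\big|\leq(1-\xi^d)^R\leq\min\{\varepsilon/2,p\}.
\]
The coordinates of $\pi$ are uniform, so the first assertion follows. For each $v\in X$, the sets $\{v\}$ and $\{w\}$ have at least $\gamma N^{k-1}$ common extensions. So under $\pi$ the event in (\ref{first}) has probability at least $|X|\gamma N^{k-1}/(CN^k)\geq2p$. This proves (\ref{first}). \qed

\medskip
Every edge other than $e_1$ has a new vertex, so the degrees of the vertices in $Z$ sum to at most $k|Z|$. Thus at least $(1/2-o(1))|Z|$ vertices of $Z'$ have degree at most $2k$. Each of these shares an edge with fewer than $2k^2$ vertices, itself included. We can therefore choose greedily a set $F$ of at least $|Z|/(5k^2)$ of them, no two in a common edge.

Let $u\in F$, and expose the edges in order. Suppose that the event in (\ref{first}) occurs, and consider a later edge $e_i$ containing $u$. Then $u\in\sigma_i$. Suppose also that all earlier edges containing $u$ are still mapped to edges when $\phi(u)$ is changed to $w$. This applies to the parent of $e_i$, so $\phi(\sigma_i\setminus\{u\})\cup\{w\}$ has the same size as $\phi(\sigma_i)$. By Observation \ref{common}, the new vertices of $e_i$ are sent to a common extension of these two sets with conditional probability at least $\xi$. Hence, with probability at least $p\,\xi^{2k}$, the vertex $u$ is $w$-replaceable and $\phi(u)\in X$.

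Finally, condition on $\phi$ being injective. This changes the expectation of any $[0,1]$-valued random variable by $o(1)$. Statement (a) follows from Claim \ref{typical}, and (b) follows from the preceding paragraph. \qed

\medskip
We use the following form of Azuma's inequality (see \cite{AS08}).

\begin{lemma}[Azuma]\label{azuma}
Let $Y_1,\ldots,Y_q$ be adapted to a filtration $(\mathcal F_i)$. Let $a_i,\mu_i$ be constants with $|Y_i|\leq a_i$ and $\mathbb E[Y_i\mid\mathcal F_{i-1}]\leq\mu_i$. Then for $\lambda>0$,
\[
\mathbb P\Big[\sum_iY_i\geq\sum_i\mu_i+\lambda\Big]\leq\exp\Big(-\frac{\lambda^2}{8\sum_ia_i^2}\Big).
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{almost}.}
Take $\kappa$ from Lemma \ref{piece} with $\gamma/2$ in place of $\gamma$, and put
\[
\eta=2^{-k-4}\kappa,\qquad \varepsilon=\gamma\eta/(20k).
\]
Let $c_1$ be the exponent that Lemma \ref{piece} gives for this $\varepsilon$, and let $c=c_1/2$. Write $\theta$ for $\theta(k,d)$ in case (A), and for $\theta(k-\ell,d-\ell)$ in case (B). Let $j=k-d$ and $s=\lceil n^{1/3}\rceil$.

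We first cut the rooted tree of edges into pieces. While $e_1$ has at least $s$ proper descendants, choose an edge $b$ that has at least $s$ proper descendants and has no child with this property. Each branch starting at a child of $b$ has at most $s$ edges. So we can remove some of these branches with between $s$ and $2s$ edges in total. They form a {\it piece} with {\it base} $b$. Let $E_0$ be the set of at most $s$ edges left at the end. Number the pieces $E_1,E_2,\ldots$ in the reverse order of removal.

The base $b_i$ of $E_i$ lies in $E_0\cup\cdots\cup E_{i-1}$. The edges of $\{b_i\}\cup E_i$ form a tree $T_i$ of the same kind as $T$, with first edge $b_i$. The set $Z_i:=V(T_i)\setminus b_i$ consists of the vertices that first appear in $E_i$. Hence
\begin{equation}\label{sizes}
s\leq|Z_i|\leq2ks,\qquad \sum_i|Z_i|\leq n,\qquad \sum_i|Z_i|^2=O(n^{4/3}).
\end{equation}
Let $Q$ be the union of all bases. Then $|Q|\leq kn/s=o(n)$, and a vertex of $Z_i\setminus Q$ lies only in edges of $E_i$.

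Embed $E_0$ greedily, starting from $\psi$. This is possible by Observation \ref{common}(i), since only $o(n)$ vertices are used. We then embed $E_1,E_2,\ldots$ in rounds. Let $U_i$ be the set of unused vertices of $H$ before round $i$. Its size is determined in advance. The last round is the largest $q$ with $|U_q|\geq\eta n$. For every $d$-set $S\subseteq V(H)$, used or not, define
\[
\rho_i(S)=|U_i|^{-j}\cdot\big|\{\text{extensions of $S$ with all entries in }U_i\}\big|.
\]
Then $\rho_1(S)\geq\theta+\gamma-o(1)$.

If $\rho_i(S)<\theta+3\gamma/4$ for some $S$, the process halts before round $i$. Otherwise, let $G_i=H[U_i\cup\phi(b_i)]$. This graph has between $\eta n$ and $n$ vertices, and $(G_i,T_i)$ is a $(\gamma/2,c_1)$-pair. By (\ref{sizes}), we may apply Lemma \ref{piece} with the current map on $b_i$. We extend $\phi$ by the random embedding that it gives, and we denote the accompanying subset of $Z_i$ by $F_i$.

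\begin{cla}\label{nohalt}
With probability $1-o(1)$, the process does not halt.
\end{cla}

\pf Fix a $d$-set $S$, and suppose that round $i$ is performed. For $v\in U_i$, let $g(v)$ be $|U_i|^{1-j}$ times the number of extensions of $S$ in $U_i$ with first entry $v$. Then $0\leq g\leq1$, and the average of $g$ on $U_i$ is $\rho_i(S)$. Removing $v$ destroys at most $jg(v)|U_i|^{j-1}$ extensions. Put
\[
D_i=\frac{j}{|U_i|}\sum_{u\in Z_i}\big(g(\phi(u))-\rho_i(S)\big).
\]
Using $(1-z)^{-j}\geq1+jz$ for $0\leq z<1$, we get
\begin{align*}
\rho_{i+1}(S)&\geq\Big(\rho_i(S)-\frac{j}{|U_i|}\sum_{u\in Z_i}g(\phi(u))\Big)\Big(1+\frac{j|Z_i|}{|U_i|}\Big)\\
&\geq\rho_i(S)-D_i-\frac{j^2|Z_i|^2}{|U_i|^2}.
\end{align*}
By (\ref{sizes}), the last terms sum to $o(1)$ over all rounds.

Set $D_i=0$ if the process has halted. We have $|D_i|\leq k|Z_i|/(\eta n)$. Apply Lemma \ref{piece}(a) with $g$ extended by zero on $\phi(b_i)$. It shows that the conditional expectation of $D_i$ is at most $k\varepsilon|Z_i|/(\eta n)$, and these bounds sum to at most $\gamma/20$. By Lemma \ref{azuma} and (\ref{sizes}), each partial sum of the $D_i$ exceeds $\gamma/10$ with probability $\exp(-\Omega(n^{2/3}))$. Take a union bound over all $S$ and all partial sums. With probability $1-o(1)$, we have $\rho_i(S)\geq\theta+9\gamma/10-o(1)$ throughout, so the process does not halt. \qed

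\medskip
Call round $i$ {\it early} if $|U_i|\geq(1-2^{-k-2})n$. The sets $Z_i$ of the early rounds have total size at least $2^{-k-2}n-o(n)$. Fix $X\in\mathcal X$ and $w\in V(H)$. In an early round, $|X\cap U_i|\geq2^{-k-2}n$. Let $Y_i$ be the number of $u\in F_i$ that are $w$-replaceable in $T_i$ and satisfy $\phi(u)\in X$. If $w\notin U_i$ or the process has halted, set $Y_i=|Z_i|$ instead.

We have $0\leq Y_i\leq|Z_i|$, and by Lemma \ref{piece}(b) the conditional expectation of $Y_i$ is at least $\kappa|Z_i|$. Applying Lemma \ref{azuma} to $-Y_i$, we see that
\begin{equation}\label{many}
\sum_{i\text{ early}}Y_i\geq3\cdot2^{-k-4}\kappa n=3\eta n
\end{equation}
with probability $1-\exp(-\Omega(n^{2/3}))$. There are at most $n^{k+1}$ pairs $(X,w)$. So there is an outcome in which the process does not halt and (\ref{many}) holds for all of them.

Let $T'$ be the subtree with edge set $E_0\cup\cdots\cup E_q$, and let $F$ be the union of the sets $F_i\setminus Q$ over the early rounds. Property (i) holds by the choice of $q$. Property (ii) holds because a vertex of $F_i\setminus Q$ lies only in edges of $E_i$. A vertex $w$ that is unused at the end belongs to every $U_i$. So (iii) follows from (\ref{many}) and $|Q|=o(n)$. \qed

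\section{Proof of Theorems \ref{main} and \ref{main2}}

Take $\eta$ and $c$ from Lemma \ref{almost}. In both theorems, $(H,T)$ is a $(\gamma,c)$-pair. Let $\psi$ be the given bijection on $e_1$. For $A\subseteq V(H)$ with $1\leq|A|\leq k$, put
\[
\lambda(A)=d_H(A)\Big/\binom{n-|A|}{k-|A|},
\]
and call $A$ {\it rich} if $\lambda(A)\geq2^{-|A|}$. Every nonempty set of size at most $d$ is rich, and every rich $k$-set is an edge. For a rich set $A$ with $|A|<k$, let
\[
X(A)=\{v\in V(H)\setminus A:\ A\cup\{v\}\text{ is rich}\}.
\]
The number $\lambda(A)$ is the average of $\lambda(A\cup\{v\})$ over $v\notin A$, and $\lambda\leq1$. Hence
\[
|X(A)|\geq2^{-|A|-1}(n-|A|)\geq2^{-k-1}n.
\]
Apply Lemma \ref{almost} to the family of all sets $X(A)$, and let $T'$, $\phi$ and $F$ be the result.

We add the remaining edges of $T$ one at a time, parents first. In doing so we move some vertices of $F$, each at most once. No other vertex is moved, and a vertex of $H$ that is used stays used. By Lemma \ref{almost}(ii), a vertex of $F$ that has not yet been moved keeps its image, and so do all vertices sharing an edge with it. Thus it remains $w$-replaceable if it was so at the start.

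Let $e_i$ be the next edge, and let $t$ be the number of its new vertices. As $|V(T)|=|V(H)|$, there are distinct unused vertices $w_1,\ldots,w_t$ in $H$. Put $A_0=\phi(\sigma_i)$, which is rich. For $a=1,\ldots,t$, choose a vertex $u_a\in F$ that has not been chosen before, is $w_a$-replaceable, and satisfies $\phi(u_a)\in X(A_{a-1})$. Then put $A_a=A_{a-1}\cup\{\phi(u_a)\}$, which is again rich. Such a choice always exists. Indeed, Lemma \ref{almost}(iii) provides $2\eta n$ candidates, while at most $|V(T)\setminus V(T')|\leq\eta n$ choices are made in total.

The set $A_t$ is an edge of $H$. Move each $u_a$ to $w_a$, and send the new vertices of $e_i$ to the former images of $u_1,\ldots,u_t$. By Lemma \ref{almost}(ii), no edge contains two of the vertices $u_a$, and $\sigma_i$ contains none of them. So every previously embedded edge is still mapped to an edge, and $e_i$ is mapped onto $A_t$. The new map is injective, and it extends $\psi$ because $F\cap e_1=\emptyset$. After the last edge has been added, we have the required embedding of $T$. \qed

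\begin{thebibliography}{99}

\bibitem{AFHRRS12} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, {\it J. Combin. Theory Ser. A} {\bf 119} (2012), 1200--1215.

\bibitem{AS08} N. Alon and J. Spencer, {\it The Probabilistic Method}, third edition, Wiley, 2008.

\bibitem{BHKMPP19} J. B\"ottcher, J. Han, Y. Kohayakawa, R. Montgomery, O. Parczyk and Y. Person, Universality for bounded degree spanning trees in randomly perturbed graphs, {\it Random Structures Algorithms} {\bf 55} (2019).

\bibitem{CL25} Y. Chen and A. Lo, Embedding loose trees in $k$-uniform hypergraphs, arXiv preprint, 2025.

\bibitem{CSW26} C. Chi, S. Sun and Y. Wang, A proof of the Erd\H{o}s Matching Conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables, arXiv:2610.16203.

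\bibitem{CK09} B. Cuckler and J. Kahn, Hamiltonian cycles in Dirac graphs, {\it Combinatorica} {\bf 29} (2009).

\bibitem{Er65} P. Erd\H{o}s, A problem on independent $r$-tuples, {\it Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} {\bf 8} (1965), 93--95.

\bibitem{EG59} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs, {\it Acta Math. Acad. Sci. Hungar.} {\bf 10} (1959), 337--356.

\bibitem{GGJKO21} S. Glock, S. Gould, F. Joos, D. K\"uhn and D. Osthus, Counting Hamilton cycles in Dirac hypergraphs, {\it Combin. Probab. Comput.} {\bf 30} (2021).

\bibitem{GLJ20} M. Guo, H. Lu and Y. Jiang, Improved bound on vertex degree version of Erd\H{o}s Matching Conjecture, arXiv preprint, 2020.

\bibitem{HPS09} H. H\`an, Y. Person and M. Schacht, On perfect matchings in uniform hypergraphs with large minimum vertex degree, {\it SIAM J. Discrete Math.} {\bf 23} (2009), 732--748.

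\bibitem{JS24} F. Joos and J. Schrodt, Counting oriented trees in digraphs with large minimum semidegree, {\it J. Combin. Theory Ser. B} {\bf 168} (2024).

\bibitem{KSS95} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, Proof of a packing conjecture of Bollob\'as, {\it Combin. Probab. Comput.} {\bf 4} (1995), 241--255.

\bibitem{KSS01} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, Spanning trees in dense graphs, {\it Combin. Probab. Comput.} {\bf 10} (2001), 397--416.

\bibitem{KO09} D. K\"uhn and D. Osthus, Embedding large subgraphs into dense graphs, in {\it Surveys in Combinatorics 2009}, Cambridge University Press, 2009.

\bibitem{KOT14} D. K\"uhn, D. Osthus and T. Townsend, Fractional and integer matchings in uniform hypergraphs, {\it European J. Combin.} {\bf 38} (2014), 83--96.

\bibitem{MS26} A. Milojevi\'c and B. Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.

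\bibitem{PSS24} M. Pavez-Sign\'e, N. Sanhueza-Matamala and M. Stein, Dirac-type conditions for spanning bounded-degree hypertrees, {\it J. Combin. Theory Ser. B} {\bf 165} (2024).

\bibitem{PP24} Y. Pehova and K. Petrova, Embedding loose spanning trees in $3$-uniform hypergraphs, {\it J. Combin. Theory Ser. B} {\bf 168} (2024).

\end{thebibliography}

\end{document}
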